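\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\qede}{\hspace*{\fill}$\Diamond$\medskip}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Ls}{Ls}
\DeclareMathOperator{\Lsc}{Lsc}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
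\newcommand{\cD}{\mathcal{D}}
\newcommand{\mot}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\mathrm{d}}
\newcommand{\pFq}[5]{{}_{#1}F_{#2}\left(\genfrac{}{}{0pt}{}{#3}{#4}\bigg|{#5}\right)}

\title{Higher Mahler measures of $1+x+y$\\ and the limits of log-sine evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decide, at the level of motivic periods, which of the higher Mahler measures $\mu_n(1+x+y)$ can be evaluated by log-sine integrals: exactly those with $n\le4$. The measures with $n\ge5$ are algebraically independent over the ring generated by all log-sine integrals and Nielsen polylogarithms at algebraic points. For the real numbers themselves this independence is conditional on Grothendieck's period conjecture. With no hypothesis, our method also expresses every $\mu_n(1+x+y)$ through multiple Clausen or Glaisher values at $2\pi/3$, free of $\log3$ and with an explicit leading coefficient.
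\end{abstract}

\section{Introduction}\label{sec:intro}

The higher Mahler measures $\mu_n:=\mu_n(1+x+y)$, in the sense of \cite{klo}, begin with
\[
\mu_1=\frac{3}{2\pi}\Ls_2\left(\frac{2\pi}3\right),\qquad
\mu_2=\frac3\pi\Ls_3\left(\frac{2\pi}3\right)+\frac{\pi^2}4 .
\]
The first evaluation is due to Smyth \cite{smyth} and the second to Borwein and Straub \cite{bs}. Borwein, Borwein, Straub and Wan \cite{bbsw} reduced each $\mu_n$ to integrals of multiple polylogarithms, evaluated $\mu_3$ with the help of a log-sine-cosine integral, and recorded a conjectural formula for $\mu_4$. They closed by asking whether the higher $\mu_n$ have evaluations of the same kind. The strongest later result known to us is Zhou's \cite{zhou}. He showed that $\pi i\mu_n$ is always a rational combination of multiple polylogarithms at third roots of unity, and obtained reduced forms for $n\le4$ by computer algebra. This leaves the log-sine question open, because log-sine integrals correspond only to very special polylogarithms.

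We show that the log-sine evaluations stop at $n=4$. The motivic versions of $\mu_5,\mu_6,\ldots$ are \emph{algebraically independent} over a ring which accounts for all log-sine and log-sine-cosine integrals at angles $\sigma$ with $e^{i\sigma}$ algebraic, all classical and Nielsen polylogarithms at algebraic points, and all multiple zeta values. This is Theorem \ref{thm:main}, and it is unconditional. Its transfer to real numbers, Corollary \ref{cor:main}, assumes the period conjecture. We cannot remove that assumption; as far as we know, even the irrationality of $\mu_5$ is open.

Our tools are the derivations which come from the coaction of Goncharov and Brown \cite{gon,brown}. The principle that this coaction can be resummed on the expansion of a hypergeometric function appears in \cite{abdgm,bd}, and the coproduct of Nielsen polylogarithms is exploited in \cite{cgr}. The new ingredient is Theorem \ref{thm:action}: two derivations act through explicit $2\times2$ matrices on the generating series of the $\mu_n$ and one companion series.

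Section \ref{sec:prelim} collects the facts we quote. In Section \ref{sec:logsin} we find derivations that annihilate all log-sine integrals. Section \ref{sec:walks} derives a closed formula for $\mu_n$ from the moments of the three-step random walk, and Section \ref{sec:action} computes the action of the derivations on it. The positive consequences, Theorems \ref{thm:clausen} and \ref{thm:small}, are drawn in Section \ref{sec:eval}. The negative ones follow in Section \ref{sec:indep}, where we also show that polylogarithms of bounded depth do not suffice.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\xi=e^{\pi i/3}$, $\omega=e^{2\pi i/3}$ and
\[
\mu_n:=\int_0^1\!\int_0^1\log^n\left|1+e^{2\pi i\theta_1}+e^{2\pi i\theta_2}\right|\md\theta_1\,\md\theta_2 .
\]
For a path $\gamma$ from $a_0$ to $a_{n+1}$, the \emph{iterated integral} of weight $n$ is
\[
I_\gamma(a_0;a_1,\ldots,a_n;a_{n+1}):=\int_\gamma\frac{\md t_1}{t_1-a_1}\cdots\frac{\md t_n}{t_n-a_n},
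\]
with $t_1,\ldots,t_n$ in this order along $\gamma$. We call $a_1,\ldots,a_n$ its \emph{letters} and $a_0,\ldots,a_{n+1}$ its \emph{entries}. Divergent integrals are regularized with tangent vectors $\pm1$, so that $I(0;0;z)=\log z$. We omit $\gamma$ when it is straight or irrelevant, and write $0^k$ or $1^k$ for a repeated letter.

An index $\mathbf a=(a_1,\ldots,a_k)$ of positive integers has depth $k$ and weight $|\mathbf a|=\sum a_j$, and
\[
\Li_{\mathbf a}(z):=\sum_{n_1>\cdots>n_k>0}\frac{z^{n_1}}{n_1^{a_1}\cdots n_k^{a_k}}
=(-1)^kI(0;10^{a_k-1}\cdots10^{a_1-1};z).
\]
For the empty index this is $1$. As in \cite{bbsw}, the \emph{multiple Clausen function} $\Cl_{\mathbf a}(\theta)$ is the imaginary part of $\Li_{\mathbf a}(e^{i\theta})$ in even weight and the real part in odd weight. The \emph{multiple Glaisher function} $\Gl_{\mathbf a}(\theta)$ is the other part.

\subsection{Motivic iterated integrals}

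Let $\cH$ be the ring of effective motivic periods of mixed Tate motives over $\Qb\subset\mathbb C$. We need only the following properties. For the first two see \cite{dg,gon,brown,brown-notes}.

\begin{enumerate}[(M1)]
\item The ring $\cH=\bigoplus_{n\ge0}\cH_n$ is a graded integral domain with $\cH_0=\Q$, and there is a \emph{period homomorphism} $\per:\cH\to\mathbb C$. An element $\tau\in\cH_1$ has period $2\pi i$. Each iterated integral of weight $n$ with algebraic entries is the period of an element $I^\mot_\gamma\in\cH_n$. These elements obey the shuffle product and the rules for composing paths, reversing paths and making affine changes of variable. This defines $\log^\mot$ and $\Li^\mot_{\mathbf a}$.

\item Let $\cL=\cH_{>0}/(\cH_{>0}^2+\Q\tau)$. We write $\equiv$ for equality in $\cL$ and drop the superscript $\mot$ there. In $\cL$ an iterated integral does not depend on the path, and
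\begin{equation}\label{eq:path}
I(a;w;b)\equiv I(c;w;b)-I(c;w;a).
\end{equation}
Each linear form $\ell:\cL_r\to\Q$ gives a derivation $\partial_\ell$ of $\cH$ which lowers the weight by $r$ and kills $\tau$. We call $r$ its \emph{degree}. These derivations are closed under commutators, and
\begin{multline}\label{eq:coaction}
\partial_\ell I_\gamma^\mot(a_0;a_1,\ldots,a_n;a_{n+1})
=\sum_{p=0}^{n-r}\ell\bigl(I(a_p;a_{p+1},\ldots,a_{p+r};a_{p+r+1})\bigr)\\
\times I_\gamma^\mot(a_0;a_1,\ldots,a_p,a_{p+r+1},\ldots,a_n;a_{n+1}).
\end{multline}

\item The logarithm identifies $\Qb^\times\otimes\Q$ with $\cL_1$. There is a linear map $\cL_2\to\mathbb R$ sending $\Li_2(z)$ to the Bloch--Wigner dilogarithm $D(z)$; see \cite{gon-vol}. Moreover $\Li_r(\omega)\not\equiv0$ for all $r\ge1$, while $\zeta(2)\equiv\zeta(4)\equiv0$ and $\Li_3(\omega)\equiv-\frac49\zeta(3)$; see \cite[\S6]{dg}.

\item Let $\cH^{(3)}\subset\cH$ be the subring coming from motives over $\mathbb Z[\omega,\frac13]$. It contains $I_\gamma^\mot$ whenever the entries lie in $\Q(\omega)$ and their nonzero differences are units of $\mathbb Z[\omega,\frac13]$; see \cite{dg,gon}. By a theorem of Deligne \cite{deligne}, reproved in \cite{glanois}, the elements $\tau^j\Li^\mot_{\mathbf a}(\omega)$, for all $j\ge0$ and all indices $\mathbf a$, form a $\Q$-basis of $\cH^{(3)}$.
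\end{enumerate}

By the \emph{period conjecture} we mean the special case of Grothendieck's conjecture which asserts that $\per$ is injective on $\cH$. It is assumed only in Corollary \ref{cor:main}.

\subsection{Two derivations}

Fix a $3$-adic valuation $\nu:\Qb^\times\to\Q$, normalized by $\nu(3)=2$, and set $\nu(0):=0$. Fix also a $\Q$-linear map $\mathbb R\to\Q$ which sends $D(\xi)=\Cl_2(\pi/3)$ to $1$, and let $\Delta(z)$ be the image of $D(z)$. Then $\Delta$ vanishes on the reals, and
\[
\Delta(\xi)=1,\qquad\Delta(\omega)=\tfrac23,\qquad\Delta(\bar z)=\Delta(1-z)=\Delta(1/z)=-\Delta(z).
\]
By (M3) there are linear forms with $\ell_1(\log z)=\nu(z)$ and $\ell_2(\Li_2(z))=\Delta(z)$. We denote their derivations by $\partial_1$ and $\partial_2$. From \eqref{eq:path} and $I(0;10;z)=-\Li_2(z)$ we get
\begin{align}
\ell_1\bigl(I(a;c;b)\bigr)&=\nu(b-c)-\nu(a-c),\label{eq:l1}\\
\ell_2\bigl(I(a;c,d;b)\bigr)&=\Delta\left(\frac{b-c}{d-c}\right)-\Delta\left(\frac{a-c}{d-c}\right)\qquad(c\ne d).\label{eq:l2}
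\end{align}
Note also that $I(a;c,\ldots,c;b)\equiv0$ in weight at least two, since it is a multiple of a power of $I(a;c;b)$.

\begin{example}[Action on polylogarithms]\label{ex:li}
For words in $0$ and $1$, only the last term of \eqref{eq:coaction} contributes to $\partial_1$ and $\partial_2$. Hence, for any such word $w$,
\begin{align*}
\partial_1I^\mot(0;w1;\omega)&=I^\mot(0;w;\omega),&\partial_1I^\mot(0;w0;\omega)&=0,\\
\partial_2I^\mot(0;w10;z)&=-\Delta(z)\,I^\mot(0;w;z),&\partial_2I^\mot(0;w00;z)&=0.
\end{align*}
In particular, if $w$ has length $k$, then $\partial_1^kI^\mot(0;w;\omega)$ is $1$ for $w=1^k$ and $0$ otherwise.
\qede
\end{example}

Let $\mathfrak g$ be the Lie algebra generated by $\partial_1$ and $\partial_2$, and let $\mathfrak n$ be its ideal generated by $\partial_2$. We set
\[
E_0:=[\partial_1,\partial_2],\qquad E_{d+1}:=[\partial_2,E_d],
\]
so that $E_d$ has degree $2d+3$. Let $\mathfrak a_d$ be the ideal of $\mathfrak g$ generated by $E_d$.

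\section{Log-sine integrals}\label{sec:logsin}

The \emph{log-sine} and \emph{log-sine-cosine integrals} are
\begin{align*}
\Ls_n^{(k)}(\sigma)&:=-\int_0^\sigma\theta^k\log^{n-1-k}\left|2\sin\frac\theta2\right|\md\theta,\\
\Lsc_{m,n}(\sigma)&:=-\int_0^\sigma\log^{m-1}\left|2\sin\frac\theta2\right|\log^{n-1}\left|2\cos\frac\theta2\right|\md\theta,
\end{align*}
with $\Ls_n=\Ls_n^{(0)}$. Our obstruction applies to a much larger class of constants. Let $\K$ be the field generated by the algebraic numbers, their logarithms, and
\begin{enumerate}[(i)]
\item all convergent integrals
\[
\int_\gamma\log(t-r_1)\cdots\log(t-r_k)\frac{\md t}{t-r_0},
\]
where the $r_j$ are real algebraic numbers and $\gamma$ joins any two complex algebraic numbers;
\item all iterated integrals with real algebraic entries;
\item all iterated integrals of weight at most four with algebraic entries.
\end{enumerate}
The substitution $t=e^{i\theta}$ shows that, up to powers of $i$ and $\pi$, the integrals $\Ls_n^{(k)}(\sigma)$ and $\Lsc_{m,n}(\sigma)$ are combinations of integrals (i) with $r_j\in\{0,\pm1\}$. So they lie in $\K$ whenever $e^{i\sigma}$ is algebraic. For algebraic $z$ and $a,b\ge1$, so do the \emph{Nielsen polylogarithms}
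\begin{equation}\label{eq:nielsen}
(-1)^b\Li_{a+1,\{1\}_{b-1}}(z)=I(0;1^b0^a;z)
=\int_0^z\frac{(\log z-\log t)^{a-1}}{(a-1)!}\,\frac{\log^b(1-t)}{b!}\,\frac{\md t}t .
\end{equation}
Class (ii) contains all multiple zeta values and all alternating Euler sums.

We now define the motivic counterpart of $\K$. Let $\cR\subset\cH$ be the $\Q$-algebra generated by $\cH_1$ and the $I_\gamma^\mot$ with real entries. Let $\cN$ be generated by $\cR$, by $\cH_2,\cH_3,\cH_4$, and by the elements
\begin{equation}\label{eq:L}
L=\sum_{\rho\in S_k}I_\gamma^\mot(r;r_{\rho(1)},\ldots,r_{\rho(k)},r_0;z),
\end{equation}
where $r,r_0,\ldots,r_k$ are real algebraic numbers and $z\in\Qb$. The period of $L$ is the integral of $\prod_{j\ge1}I(r;r_j;t)\,\md t/(t-r_0)$ along $\gamma$. Any integral (i) is a difference of two integrals starting at a real point. Therefore $\K$ lies in the field generated by $\Qb$ and $\per(\cN)$. After expanding the binomial, \eqref{eq:nielsen} is an identity of shuffle products, so $\cN$ contains the motivic Nielsen polylogarithms.

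\begin{proposition}[Annihilation of log-sine integrals]\label{prop:N}
The ideal $\mathfrak a_1$ kills $\cN$.
\end{proposition}

\begin{proof}
By \eqref{eq:coaction} the ring $\cR$ is stable under $\mathfrak g$, and by \eqref{eq:l2} it is killed by $\partial_2$. Hence $\mathfrak n$ kills $\cR$.

Let $\partial_\ell\in\mathfrak n$ have degree $d$. Since it kills $\cR$, the form $\ell$ vanishes on iterated integrals with real entries. When \eqref{eq:coaction} is applied to a summand of \eqref{eq:L}, only the term which removes the last $d$ letters can therefore survive. If these letters form the word $w$, its coefficient is $\ell(I(b;w;z))$, where $b$ is the preceding entry. As $b$ is real, \eqref{eq:path} shows that this equals $\ell(I(r;w;z))$, whatever the order of the remaining letters. Summing over that order gives a product of elements $I^\mot_\gamma(r;r_j;z)\in\cH_1$. Thus $\partial_\ell L\in\cR$.

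It follows that $\partial'\partial L=0$ for all $\partial,\partial'\in\mathfrak n$. So the ideal $[\mathfrak n,\mathfrak n]$ kills $\cR$ and every $L$. This ideal contains $E_1$, and hence $\mathfrak a_1$. Finally, $\mathfrak a_1$ lies in degrees at least five and so kills $\cH_2,\cH_3,\cH_4$.
\end{proof}

\subsection{Two further classes of constants}

Let $\cD_d$ be the $\Q$-algebra generated by $\cH_1$ and the $I_\gamma^\mot$ with at most $d$ nonzero letters. It contains all multiple polylogarithms of depth at most $d$, in one or several variables, at algebraic points.

Let $\cU$ be generated by $\tau$ and the $I_\gamma^\mot$ whose entries satisfy $\nu(a_i-a_j)=0$ for all $i,j$. It contains the multiple polylogarithms at roots of unity of order prime to $3$. It also contains every $\Li^\mot_{\mathbf a}(\xi^{\pm1})$. So it accounts for all Clausen and Glaisher values at $\pi/3$, $\pi/2$ and $\pi$.

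\begin{proposition}[Depth and ramification]\label{prop:DU}
\leavevmode
\begin{enumerate}[(a)]
\item The ideal $\mathfrak a_d$ kills $\cD_d$.
\item Every commutator $[\partial_1,\partial_\ell]$ kills $\cU$, and so does the ideal $\mathfrak a_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is a form of Goncharov's depth obstruction. A homogeneous element of $\mathfrak n$ has degree at least two, so each nonzero term of \eqref{eq:coaction} removes a nonzero letter. A product of $d+1$ elements of $\mathfrak n$ therefore kills the generators of $\cD_d$. The iterated commutators of $d+1$ elements of $\mathfrak n$ span an ideal of $\mathfrak g$ which contains $E_d$. They are derivations, so they kill all of $\cD_d$.

For (b), the ring $\cU$ is stable under every $\partial_\ell$ by \eqref{eq:coaction}, and is killed by $\partial_1$ by \eqref{eq:l1}.
\end{proof}

\section{Mahler measures and the three-step walk}\label{sec:walks}

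The moment function of the three-step uniform random walk is $W_3(s)=\sum_{n\ge0}\mu_ns^n/n!$. From now on we write $s=2\eps$. Our starting point is the formula
\begin{equation}\label{eq:hyper}
W_3(s)=\frac{\sqrt3}{2\pi}\,3^{s+1}\frac{\Gamma(1+\eps)^2}{\Gamma(2+2\eps)}\,
\pFq32{1+\eps,1+\eps,1+\eps}{1,\frac32+\eps}{\frac14},\qquad|s|<2,
\end{equation}
of Borwein, Straub, Wan and Zudilin \cite{bswz}; see also \cite[\S4]{bbsw}.

Let $\Sigma=\{0,1,\xi,\bar\xi\}$, let $u$ be the row vector $(1,0)$, and put
\[
M_0=M_1=M:=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
M_\xi=M_{\bar\xi}=N:=\begin{pmatrix}-2&-1\\0&0\end{pmatrix}.
\]
For a word $w=a_1\cdots a_k\in\Sigma^k$ we write $M_w=M_{a_1}\cdots M_{a_k}$.

\begin{theorem}[Closed form for $\mu_n$]\label{thm:closed}
For every $n\ge0$,
\begin{equation}\label{eq:closed}
\pi i\,\mu_n=\frac32\,n!\sum_{k=0}^n\frac{\log^{n-k}3}{2^k(n-k)!}\sum_{w\in\Sigma^k}(M_w)_{11}
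\bigl\{I(0;w\xi;1)-I(0;w\bar\xi;1)\bigr\}.
\end{equation}
\end{theorem}

\begin{proof}
Let $v=t(1-t)$, so that $1-v=(t-\xi)(t-\bar\xi)$. By the duplication formula, the product of the gamma quotient and the series in \eqref{eq:hyper} is
\[
\sum_{j\ge0}\frac{(1+\eps)_j^2}{j!^2}\,\frac{\Gamma(1+\eps+j)^2}{\Gamma(2+2\eps+2j)}
=\int_0^1v^\eps\,\pFq21{1+\eps,1+\eps}{1}{v}\md t .
\]
Euler's transformation turns the last ${}_2F_1$ into $(1-v)^{-1-2\eps}F(v)$, where $F(v)={}_2F_1(-\eps,-\eps;1;v)$. Put $G=vF'(v)/\eps$ and
\[
Y=(Y_1,Y_2):=v^\eps(1-v)^{-2\eps}(F,G).
\]
Since $\xi-\bar\xi=i\sqrt3$, we obtain
\begin{equation}\label{eq:single}
\pi i\,s\,W_3(s)=3^{s+1}\eps\int_0^1Y_1\left(\frac{\md t}{t-\xi}-\frac{\md t}{t-\bar\xi}\right).
\end{equation}

The hypergeometric equation says that $\md F=\eps G\,\md\log v$ and $\md G=-\eps(F-2G)\,\md\log(1-v)$. Therefore
\[
\md Y=\eps\,Y\bigl(M\,\md\log v+N\,\md\log(1-v)\bigr)=\eps\,Y\sum_{a\in\Sigma}M_a\frac{\md t}{t-a}.
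\]
The series $\sum_k\eps^k\sum_{w\in\Sigma^k}I(0;w;t)\,uM_w$ satisfies the same equation. Because $uM=u$, both solutions are $t^\eps u+o(1)$ as $t\to0^+$, coefficient by coefficient in $\eps$. So they agree, by induction on the power of $\eps$. For $|\eps|\le\frac12$ the integrand of \eqref{eq:single} is $O(v^{-1/2})$, and we may expand under the integral sign. The coefficient of $s^{n+1}$ gives \eqref{eq:closed}.
\end{proof}

We define the \emph{motivic higher Mahler measure} $m_n$ to be the right-hand side of \eqref{eq:closed} with $\log$ and $I$ replaced by $\log^\mot$ and $I^\mot$. All nonzero differences in $\Sigma$ are roots of unity, except for $\pm i\sqrt3$. Hence, by (M4),
\[
m_n\in\cH^{(3)}_{n+1},\qquad\per(m_n)=\pi i\,\mu_n,\qquad m_0=\tau/2 .
\]

\section{Derivations of the epsilon expansion of $W_3$}\label{sec:action}

For column vectors $p,q\in\Q^2$ put $y_0=q$, $y_1=-q$, $y_\xi=p$, $y_{\bar\xi}=-p$, and define
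\begin{equation}\label{eq:J}
J(p,q):=2M^{-1}q+\sum_{k\ge0}\eps^{k+1}\sum_{w\in\Sigma^k}\sum_{a\in\Sigma}I^\mot(0;wa;1)\,M_w\,y_a .
\end{equation}
This is a vector of formal power series over $\cH^{(3)}$, linear in $(p,q)$. Derivations act on it coefficientwise.

\begin{proposition}[Action on $J$]\label{prop:J}
With $Q=2M+\frac43N$ we have
\[
\partial_1J(p,q)=\eps\,J(2Np,0),\qquad\partial_2J(p,q)=\eps^2J(NQq,-MQp).
\]
\end{proposition}

\begin{proof}
Take noncommuting variables $e_a$ for $a\in\Sigma$, and let $\Phi=\sum_wI^\mot(0;w;1)\,e_w$, where $e_w=e_{a_1}\cdots e_{a_k}$. For $r=1,2$, equations \eqref{eq:l1} and \eqref{eq:l2} give
\[
\sum_{w\in\Sigma^r}\ell_r\bigl(I(a;w;b)\bigr)e_w=\psi_b-\psi_a,
\]
where
\[
\psi_a=\sum_c\nu(a-c)\,e_c\quad(r=1),\qquad
\psi_a=\sum_{c\ne d}\Delta\left(\frac{a-c}{d-c}\right)e_ce_d\quad(r=2).
\]
By \eqref{eq:coaction}, $\partial_r\Phi$ arises from $\Phi$ by inserting $\psi_b-\psi_a$ between consecutive entries $a,b$ in all possible ways, endpoints included. Regrouping the terms gives
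\begin{equation}\label{eq:Phi}
\partial_r\Phi=\delta\Phi-\psi_0\Phi+\Phi\psi_1,
\end{equation}
where $\delta$ is the derivation of the free algebra with $\delta e_a=[\psi_a,e_a]$.

Write $\langle X,y\rangle$ for the $3\times3$ block matrix $\left(\begin{smallmatrix}X&y\\0&0\end{smallmatrix}\right)$, so that
\[
[\langle X,y\rangle,\langle X',y'\rangle]=\langle[X,X'],\,Xy'-X'y\rangle .
\]
Substitute $e_a\mapsto\eps\langle M_a,y_a\rangle$. Then $\Phi$ becomes $\left(\begin{smallmatrix}T&j(p,q)\\0&1\end{smallmatrix}\right)$, where $j(p,q)=J(p,q)-2M^{-1}q$. We make two observations.

First, $T$ is the identity. Indeed, $t\mapsto1-t$ reverses the path and $M_{1-a}=M_a$, so $T=T^{-1}$. As $T+1$ is an invertible power series, $T=1$.

Second, suppose that each $\delta e_a$ becomes $\eps^{r+1}\langle0,y_a'\rangle$, where the $y'_a$ belong to a pair $(p',q')$. Since $\langle0,y'\rangle\langle X,y\rangle=0$, only the action of $\delta$ on the last letter of a word survives. So the upper right block of $\delta\Phi$ is $\eps^rj(p',q')$.

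For $r=1$ we have $\psi_0=\psi_1=0$, $\psi_\xi=e_{\bar\xi}$ and $\psi_{\bar\xi}=e_\xi$. Thus $\delta e_0=\delta e_1=0$, while $\delta e_\xi=-\delta e_{\bar\xi}$ becomes $\eps^2\langle0,2Np\rangle$. This proves the first formula.

For $r=2$ the values of $\Delta$ give
\begin{align*}
\psi_0&=[e_1,e_\xi-e_{\bar\xi}]-\tfrac23[e_\xi,e_{\bar\xi}]&&\mapsto\ \eps^2\langle0,Qp\rangle,\\
\psi_1&=-[e_0,e_\xi-e_{\bar\xi}]+\tfrac23[e_\xi,e_{\bar\xi}]&&\mapsto\ \eps^2\langle0,-Qp\rangle,\\
\psi_\xi&=[e_0,e_1]+\tfrac23[e_0-e_1,e_{\bar\xi}]&&\mapsto\ \eps^2\langle0,-Qq\rangle,\\
\psi_{\bar\xi}&=-[e_0,e_1]-\tfrac23[e_0-e_1,e_\xi]&&\mapsto\ \eps^2\langle0,Qq\rangle.
\end{align*}
The second observation applies with $p'=NQq$ and $q'=-MQp$. Since $T=1$, the upper right block of \eqref{eq:Phi} reads
\[
\partial_2j(p,q)=\eps^2\bigl(j(p',q')-2Qp\bigr).
\]
Finally $-2Qp=2M^{-1}q'$, which proves the second formula.
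\end{proof}

Let $p_0=(1,0)^{\mathsf T}$ and $q_0=(1,-2)^{\mathsf T}$. Reading $3^s$ as $\exp(s\log^\mot3)$, we set
\[
A:=3^{s+1}\,uJ(p_0,0)=\sum_{n\ge0}m_n\frac{s^{n+1}}{n!},\qquad
B:=\frac{3^s}2\,uJ(0,q_0)=1+O(s).
\]
In both series the coefficient of $s^k$ lies in $\cH_k^{(3)}$. The period of $A$ is $\pi i\,s\,W_3(s)$.

\begin{theorem}[Action on the generating series]\label{thm:action}
We have
\[
\partial_1A=0,\qquad\partial_1B=2sB,\qquad\partial_2A=s^2B,\qquad\partial_2B=-\frac{s^2}{12}A .
\]
\end{theorem}

\begin{proof}
We have $\partial_13^s=4\eps\cdot3^s$ and $\partial_23^s=0$. Further $Qp_0=(-\frac23,2)^{\mathsf T}$ and $Qq_0=(2,-2)^{\mathsf T}$, so that
\[
2Np_0=-4p_0,\qquad-MQp_0=\tfrac23q_0,\qquad NQq_0=-2p_0 .
\]
Now apply Proposition \ref{prop:J} and put $\eps=s/2$.
\end{proof}

\begin{corollary}\label{cor:E}
The series $E_dA$ is a nonzero rational multiple of $s^{2d+3}B$ for even $d$, and of $s^{2d+3}A$ for odd $d$.
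\end{corollary}

\begin{proof}
Theorem \ref{thm:action} yields
\begin{equation}\label{eq:E}
E_0A=2s^3B,\qquad E_0B=\frac{s^3}6A,\qquad E_1A=-\frac{s^5}3A,\qquad E_1B=\frac{s^5}3B .
\end{equation}
One more commutator shows that $E_2=-\frac13s^4E_0$ on the module $\Q[s]A+\Q[s]B$. This module is stable under $\partial_2$, so $E_{d+2}=-\frac13s^4E_d$ on it for all $d$.
\end{proof}

\section{Evaluations of $\mu_n(1+x+y)$}\label{sec:eval}

\subsection{Clausen and Glaisher values for all $n$}

Zhou's theorem and Deligne's basis together imply that $\mu_n$ can be written in terms of the $\Li_{\mathbf a}(\omega)$. Theorem \ref{thm:action} adds two facts. No index with $a_1=1$ is needed, so in particular $\log3=-2\Cl_1(2\pi/3)$ does not appear. Also, the term of greatest depth is explicit.

\begin{theorem}[Evaluation of $\mu_n$ at $2\pi/3$]\label{thm:clausen}
Let $n\ge1$, and let $\mathrm X$ stand for $\Cl$ if $n$ is odd and for $\Gl$ if $n$ is even. There are rational numbers $c_{n,\mathbf a}$ such that
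\[
\pi\mu_n=\frac32(-2)^{n-1}n!\;\mathrm X_{2,\{1\}_{n-1}}\left(\frac{2\pi}3\right)
+\sum_{\mathbf a}c_{n,\mathbf a}\,\pi^{n+1-|\mathbf a|}\,\mathrm X_{\mathbf a}\left(\frac{2\pi}3\right).
\]
The sum is over the indices of weight at most $n+1$ and depth less than $n$ which are empty or have $a_1\ge2$.
\end{theorem}

\begin{proof}
By (M4) we can expand $m_n$ in the basis elements $\tau^{n+1-|\mathbf a|}\Li^\mot_{\mathbf a}(\omega)$. By Example \ref{ex:li}, $\partial_1$ kills those with $\mathbf a$ empty or $a_1\ge2$. It sends $\Li^\mot_{1,\mathbf b}(\omega)$ to $-\Li^\mot_{\mathbf b}(\omega)$, and so is injective on the span of the others. Since $\partial_1m_n=0$, the others do not occur.

Among the remaining indices only $(2,\{1\}_{n-1})$ has depth $n$ or more. By Example \ref{ex:li}, the operator $\partial_1^{n-1}\partial_2$ takes the value $\frac23(-1)^{n-1}$ on the corresponding basis element and kills the rest. On the other hand $\partial_1^{n-1}\partial_2A=2^{n-1}s^{n+1}B$, so its value on $m_n$ is $2^{n-1}n!$. This determines the leading coefficient.

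Now take periods and imaginary parts. A term contributes the imaginary part of $\Li_{\mathbf a}(\omega)$ when $n+1-|\mathbf a|$ is even, and the real part otherwise. In both cases this is $\mathrm X_{\mathbf a}(2\pi/3)$.
\end{proof}

\begin{example}[Comparison with known values]
For $n=1,2,3,4$ the leading coefficients are $\frac32,-6,36,-288$, in agreement with \cite[Table 1]{zhou}. Theorem \ref{thm:action} also gives $\partial_2m_1=1$ and $\partial_2^2m_4=-2m_0$. This matches the term $\pi\Cl_2(\pi/3)^2$ in the formula for $\pi\mu_4$ conjectured in \cite{bbsw}, which corresponds to $-m_0m_1^2$.
\qede
\end{example}

\subsection{Log-sine values for $n\le4$}

Explicit formulas for $\mu_1,\ldots,\mu_4$ are in \cite{smyth,bs,bbsw,zhou}. To show that the threshold in Theorem \ref{thm:main} is sharp we need a log-sine evaluation that holds in $\cH$.

\begin{theorem}[Log-sine evaluation for small $n$]\label{thm:small}
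For $n\le4$, the element $m_n$ is a polynomial over $\Q$ in $\tau$ and the motivic Nielsen polylogarithms \eqref{eq:nielsen} at $\omega$ and $\xi$. In particular $m_n\in\cN$, and $\mu_n$ is a polynomial over $\Q$ in $\pi^{\pm1}$ and log-sine integrals $\Ls_m^{(k)}$ at $\pi/3$, $2\pi/3$ and $\pi$.
\end{theorem}

\begin{proof}
Let $\cS'$ be the $\Q$-algebra generated by $\tau$ and the $I^\mot(0;1^b0^a;\omega)$ with $a,b\ge0$. Put $Z=I^\mot(0;11000;\xi)$ and $\cS=\cS'[Z]$. Then $\cS\subset\cH^{(3)}\cap\cN$.

The shuffle algebra is generated by Lyndon words \cite{radford}. For the order $1<0$, the Lyndon words of length at most five have the form $1^b0^a$, except for $10100$ and $11010$. So, by (M4), $\cS'$ contains $\cH_k^{(3)}$ for $k\le4$ and has codimension at most two in weight five.

We claim that $Z\notin\cS'$. Otherwise
\begin{equation}\label{eq:Z}
Z=c_1Z_1+\cdots+c_4Z_4+\text{products},\qquad Z_b:=I^\mot(0;1^b0^{5-b};\omega),
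\end{equation}
with $c_b\in\Q$. Derivations of degree five kill the products. For $r=2,3,4$, the class $I(1;10^{r-1};\omega)\equiv\zeta(r)-\Li_r(\omega)$ is nonzero by (M3). Choose a form $\lambda_r$ on $\cL_r$ which does not vanish on it, and let $\Theta_r=(\ad\partial_1)^{5-r}\partial_{\lambda_r}$. Since $Z\in\cU$, Proposition \ref{prop:DU}(b) gives $\Theta_rZ=0$. Since $\partial_1Z_b=0$, we have $\Theta_rZ_b=\partial_1^{5-r}\partial_{\lambda_r}Z_b$. By Example \ref{ex:li}, only a term of \eqref{eq:coaction} which removes all the zeros can contribute to this. Hence
\[
\Theta_rZ_b=0\quad(b<6-r),\qquad\Theta_rZ_{6-r}=\lambda_r\bigl(I(1;10^{r-1};\omega)\bigr)\ne0 .
\]
Applying $\Theta_2,\Theta_3,\Theta_4$ to \eqref{eq:Z} in turn gives $c_4=c_3=c_2=0$. Next, \eqref{eq:coaction} shows that
\[
\partial_2Z_1=\partial_{\lambda_3}Z_1=\partial_2Z=0,\qquad
\partial_{\lambda_3}Z=-\lambda_3(\zeta(3))\Li_2^\mot(\xi),
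\]
and $\lambda_3(\zeta(3))\ne0$ by (M3). So $[\partial_2,\partial_{\lambda_3}]$ kills $Z_1$ but not $Z$. This contradicts \eqref{eq:Z} and proves the claim.

Thus $\cS$ has codimension at most one in $\cH^{(3)}_5$. The derivation $E_1$ kills $\cS$ by Proposition \ref{prop:N}. By \eqref{eq:E} it does not kill the coefficient of $s^5$ in $B$. So $\cS\cap\cH_5^{(3)}$ is exactly the kernel of $E_1$ on $\cH_5^{(3)}$. As $E_1A=O(s^6)$, this kernel contains $m_4$. Hence $m_n\in\cS$ for $n\le4$.

The generators with $ab=0$ are multiples of powers of $\tau$ or of $\log^\mot(1-\omega)$. Write $m_n$ as a polynomial in $\log^\mot(1-\omega)$ whose coefficients are polynomials in the other generators. The derivation $\partial_1$ kills $m_n$ and these coefficients, and sends $\log^\mot(1-\omega)$ to $1$. So the polynomial is constant, which proves the first assertion.

For the last assertion, let the path in \eqref{eq:nielsen} run from $0$ to $1$ and then along the unit circle. The arc gives log-sine integrals at $\pi/3$ or $2\pi/3$. The segment gives values $\zeta(a,1,\ldots,1)$, which are classically polynomials in zeta values. These in turn are polynomials in the $\Ls_m(\pi)/\pi$, by taking the logarithm of
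\[
-\frac1\pi\sum_{m\ge0}\Ls_{m+1}(\pi)\frac{s^m}{m!}=\frac{\Gamma(1+s)}{\Gamma(1+s/2)^2};
\]
see \cite[\S3.1]{bbsw}. Taking real parts makes the coefficients rational.
\end{proof}

\section{Independence of $\mu_n(1+x+y)$ for $n\ge5$}\label{sec:indep}

The first obstruction can be read off from \eqref{eq:E}. We have $E_1m_5=-20\tau\ne0$, whereas $E_1$ kills $\cN$. Our main result extends this to all higher $n$ at once.

\begin{theorem}[Algebraic independence of the higher measures]\label{thm:main}
\leavevmode
\begin{enumerate}[(a)]
\item The elements $m_5,m_6,m_7,\ldots$ are algebraically independent over $\cN$. In particular, $m_n$ is algebraic over $\cN$ if and only if $n\le4$.
\item For each $d\ge0$, the $m_n$ with $n\ge2d+3$ are algebraically independent over $\cD_d$. If $d$ is even, this holds for $n\ge2d+2$.
\item The elements $m_2,m_3,\ldots$ are algebraically independent over $\cU$.
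\item The elements $\tau,m_1,m_2,\ldots$ are algebraically independent over $\Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Say that a derivation $\Theta$ \emph{detects} $m_n$ if $\Theta m_n\ne0$ and $\Theta m_j=0$ for $j<n$. In a domain of characteristic zero, a derivation which kills a subring also kills every element algebraic over that subring. So if $\Theta$ kills a ring $\mathcal C$ and detects $m_n$, then $m_n$ is transcendental over $\mathcal C[m_0,\ldots,m_{n-1}]$. It therefore suffices to find such a $\Theta$ for each $n$ in the stated range.

Since $B=1+O(s)$ and $A=\frac\tau2s+O(s^2)$, a derivation $\Theta$ detects $m_n$ as soon as $\Theta A$ is a nonzero rational multiple of $s^{n+1}B$ or of $s^nA$. Moreover, by Theorem \ref{thm:action},
\begin{equation}\label{eq:shift}
\Theta A=c\,s^kB\quad\Longrightarrow\quad[\partial_1,\Theta]A=2c\,s^{k+1}B\qquad(c\in\Q).
\end{equation}

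If $d$ is even, Corollary \ref{cor:E} and \eqref{eq:shift} show that $(\ad\partial_1)^jE_d$ detects $m_{2d+2+j}$ for every $j\ge0$. If $d$ is odd, then $E_d$ detects $m_{2d+3}$, and $(\ad\partial_1)^jE_{d+1}$ detects $m_{2d+4+j}$. All these derivations lie in $\mathfrak a_d$.

Now (a) follows from Proposition \ref{prop:N} with $d=1$, together with Theorem \ref{thm:small}. Part (b) follows from Proposition \ref{prop:DU}(a), and part (c) from Proposition \ref{prop:DU}(b) with $d=0$. For (d), the derivation $(\ad\partial_1)^{n-1}\partial_2$ kills $\Q[\tau]$ and, by \eqref{eq:shift}, detects $m_n$ for every $n\ge1$.
\end{proof}

\begin{corollary}[Consequences for the real numbers]\label{cor:main}
Assume the period conjecture. Then $\mu_5,\mu_6,\ldots$ are algebraically independent over $\K$. In particular, $\mu_n(1+x+y)$ is algebraic over the field generated by the log-sine and log-sine-cosine integrals at all angles $\sigma$ with $e^{i\sigma}\in\Qb$ if and only if $n\le4$. Moreover, $\pi,\mu_1,\mu_2,\ldots$ are algebraically independent over $\Q$.
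\end{corollary}

\begin{proof}
If $\per$ is injective, Theorem \ref{thm:main} transfers to the periods $\pi i\mu_n$. The factor $\pi i$ lies in $\per(\cN)$, and adjoining $\Qb$ does not affect algebraic independence. The cases $n\le4$ are Theorem \ref{thm:small}, since $\pi=-\Ls_1(\pi)$.
\end{proof}

\begin{remark}
Part (b) says that a motivic evaluation of $\mu_n$ needs depth at least $\lfloor(n-1)/2\rfloor$, whatever algebraic arguments are allowed, and at least $n/2$ when $n\equiv2\pmod4$. In the other direction, Rudenko \cite{rudenko} has shown that multiple polylogarithms of weight $n+1\ge2$ reduce, modulo products, to depth at most $\lfloor(n+1)/2\rfloor$. So our bound is within one of that upper bound, and meets it when $n\equiv2\pmod4$. Part (c) explains the role of $2\pi/3$: for $n\ge2$, no motivic evaluation can use only the angles $\pi/3$, $\pi/2$ and $\pi$.
\qede
\end{remark}

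\section{Conclusion}

The question raised in \cite{bbsw} has two answers, depending on the constants allowed. Multiple Clausen and Glaisher values at $2\pi/3$ with $a_1\ge2$ evaluate $\mu_n(1+x+y)$ for every $n$. Log-sine integrals do so for $n\le4$ and, motivically, for no larger $n$. Thus a log-sine evaluation of some $\mu_n$ with $n\ge5$ cannot be derived from \eqref{eq:closed} by identities that hold in $\cH$, and any such evaluation would disprove the period conjecture.

Three things are not proved here. We have no unconditional version of Corollary \ref{cor:main}. We have no closed form for the lower coefficients $c_{n,\mathbf a}$ in Theorem \ref{thm:clausen}. Finally, for $n\not\equiv2\pmod4$ our lower bound for the depth is one less than Rudenko's upper bound.

\end{document}
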